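\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}

\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf On the orders of finite thick geometries of type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
\noindent
Let $\Gamma$ be a finite thick geometry of type $F_4$ in the sense of Tits, with orders $(s,t)$.
It has been expected since the 1980s that $\Gamma$ must be a building, and Pasini proved this when $\Gamma$ is flag-transitive.
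We show, with no assumption on automorphisms or residues, that apart from finitely many possible exceptions $\Gamma$ has the orders of a building: $(s,t)$ is $(q,q)$, $(q,q^2)$ or $(q^2,q)$ for a prime power $q$.
We deduce that, again apart from finitely many possible exceptions, $\Gamma$ is a building whenever all points lie on equally many lines and all hyperlines contain equally many planes.
The proof uses a lower bound for the Ott--Liebler number of a geometry of type $C_3$, together with divisibility relations between the Ott--Liebler numbers of the residues of $\Gamma$ and the eigenvalues of its point graph.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $\Gamma$ be a finite thick geometry of rank at least three belonging to an irreducible spherical Coxeter diagram.
Tits \cite{Tits81} showed that $\Gamma$ is covered by a building provided that its residues of type $C_3$ are.
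Brouwer and Cohen \cite{BC} observed that proper quotients of finite thick buildings can be excluded by an eigenvalue argument.
Thus the classification of these geometries depends on the residues of type $C_3$, which occur for the diagrams $C_n$ and $F_4$.
The only known example that is not a building is Neumaier's geometry of type $C_3$ for the alternating group $A_7$ \cite{Neumaier}.
This has led to the following conjecture; see \cite{LP} and \cite{Pasini94} for its background.

\begin{conjecture}\label{conj:main}
A finite thick geometry of type $C_n$ $(n\geq 3)$ or $F_4$ is a building or the $A_7$-geometry.
\end{conjecture}

Much of the work on Conjecture \ref{conj:main} assumes a group action.
Flag-transitive geometries of type $C_3$ were treated by Aschbacher \cite{Aschbacher} and Yoshiara \cite{Yoshiara}.
Pasini \cite{Pasini88} proved the conjecture for flag-transitive geometries of types $C_n$ $(n\geq 4)$ and $F_4$.
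He also proved it for geometries of type $F_4$ whose orders are all equal and whose group is transitive on points and on hyperlines \cite{Pasini86}.
Without a group, Pasini and Rees \cite{PR} handled type $C_n$ $(n\geq 4)$ when every residue of type $C_3$ is a building or is flat.
The survey \cite{LP} describes further results for geometries whose orders are those of a known generalized quadrangle.

\smallskip
In this paper we study the type $F_4$ with no hypothesis of either kind.
A finite thick geometry of type $F_4$ has \emph{orders} $(s,t)$, meaning that each line has $s+1$ points and each plane lies in $t+1$ hyperlines.
Its residues of rank two include projective planes of orders $s$ and $t$ and generalized quadrangles of order $(s,t)$.
The possible orders of finite planes and quadrangles are unknown, so these residues say little about $(s,t)$.
Our main result determines the orders up to finitely many possible exceptions.
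Its statement refers to the \emph{Ott--Liebler number} of a geometry of type $C_3$, a nonnegative integer that vanishes exactly for buildings; see Section \ref{Sec:C3}.

\begin{theorem}\label{main thm1}
There is an absolute constant $s_0$ with the following property.
Let $\Gamma$ be a finite thick geometry of type $F_4$ with orders $(s,t)$, where $\max\{s,t\}\geq s_0$.
Then there is a prime power $q$ for which {\rm(i)} and {\rm(ii)} hold.
\begin{enumerate}[\normalfont(i)]
	\item $(s,t)$ is one of $(q,q)$, $(q,q^2)$, $(q^2,q)$.
	\item Every residue of type $C_3$ is a building or has Ott--Liebler number $q^3$.
\end{enumerate}
\end{theorem}

\noindent
All the orders in (i) occur, in the buildings of the groups $F_4(q)$ and ${}^2E_6(q)$.
There are only finitely many geometries with given orders, so Theorem \ref{main thm1} applies to all but finitely many finite thick geometries of type $F_4$.
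For large orders it allows us to replace flag-transitivity in Pasini's theorem by a numerical condition.

\begin{theorem}\label{main thm2}
Let $\Gamma$ be a finite thick geometry of type $F_4$ with orders $(s,t)$, where $\max\{s,t\}\geq s_0$.
Assume that all points lie on the same number of lines and that all hyperlines contain the same number of planes.
Then $\Gamma$ is a building.
\end{theorem}

\noindent
These results do not give the whole of Conjecture \ref{conj:main} for $F_4$.
We do not compute $s_0$, and we exclude residues with Ott--Liebler number $q^3$ only under the assumption of Theorem \ref{main thm2}.

\smallskip
We describe the idea of the proof.
Suppose that $s<t<s^2$, and let $\omega(p)-1$ be the Ott--Liebler number of the residue of a point $p$.
A Krein condition shows that $\omega(p)$ is large.
On the other hand, row $p$ of the weighted collinearity matrix of $\Gamma$ is divisible by $\omega(p)$, and the eigenvalues of this matrix are given polynomials in $s$ and $t$.
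If $\omega(p)$ were independent of $p$, it would divide every eigenvalue.
Most of the work is needed because $\omega(p)$ may vary.

\smallskip
Section \ref{Sec:Prelim} collects background on geometries and Hecke algebras.
In Section \ref{Sec:C3}, we bound the Ott--Liebler number from below and show that its possible values are far apart.
Section \ref{Sec:F4} describes the eigenvalues of a geometry of type $F_4$, and Section \ref{Sec:Div} derives the divisibility relations.
Theorems \ref{main thm1} and \ref{main thm2} are proved in Sections \ref{Sec:thm1} and \ref{Sec:thm2}, and the latter ends with some remarks on what remains open.

\section{Preliminaries}\label{Sec:Prelim}

In this section, we fix our terminology and state the known results that we need.
General references are \cite{Pasini94,Tits81} for geometries, \cite{GP} for Hecke algebras, and \cite{BCN} for eigenvalue techniques.

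\smallskip
Let $(W,S)$ be a finite Coxeter system with Coxeter matrix $(m_{ij})$.
A \emph{geometry of type $W$} is a residually connected incidence geometry over $S$ in which each residue of type $\{i,j\}$ is a generalized $m_{ij}$-gon.
No intersection property is assumed; for instance, two points may lie on several lines.
Maximal flags are called \emph{chambers}.
The geometry is \emph{thick} if each flag of corank one lies in at least three chambers.
All geometries below are finite and thick, and are of type $C_3$ or $F_4$.
In such a geometry the number $q_i+1$ of chambers on a flag of cotype $i$ depends only on $i$.

\begin{lemma}[{\cite[1.2.2, 1.2.3, 1.8.3]{PT}}]\label{lem:GQ}
Suppose that there is a generalized quadrangle of order $(s,t)$ with $s,t\geq 2$.
Then $t\leq s^2$ and $s\leq t^2$, and $s+t$ divides both $s^2(s^2-1)$ and $t^2(t^2-1)$.
If $t=s^2$, then the quadrangle has no ovoid.
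\end{lemma}

\begin{lemma}[Tits {\cite{Tits74,Tits81}}]\label{lem:Tits}
The following {\rm(i)} and {\rm(ii)} hold.
\begin{enumerate}[\normalfont(i)]
	\item If a finite thick building of type $C_3$ has $x+1$ points on each line and $y+1$ planes on each line, then $(x,y)$ is $(q,q)$, $(q,q^2)$, $(q^2,q)$ or $(q^2,q^3)$ for a prime power $q$.
	\item A geometry of type $F_4$ whose residues of type $C_3$ are buildings is the quotient of a building by a group of type-preserving automorphisms acting freely on chambers. The quotient map is bijective on each residue of rank two.
\end{enumerate}
\end{lemma}

We next recall the action of the Hecke algebra.
For $i\in S$, let $T_i$ be the matrix indexed by the chambers whose $(c,c')$-entry is $1$ if $c$ and $c'$ differ exactly in their element of type $i$, and $0$ otherwise.
Then $T_i^2=(q_i-1)T_i+q_iI$.
The $T_i$ satisfy the braid relations, because the residues of rank two are generalized polygons.
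Hence they define a representation of the Iwahori--Hecke algebra of $W$ with parameters $q_i$.
For $w\in W$ with reduced word $i_1\cdots i_\ell$, put $T_w=T_{i_1}\cdots T_{i_\ell}$ and $q_w=q_{i_1}\cdots q_{i_\ell}$.
The entries of $T_w$ count galleries of type $i_1\cdots i_\ell$.
For $K\subseteq S$ define
$$
	E_K=\sum_{w\in W_K}T_w, \qquad\qquad P_K=\sum_{w\in W_K}q_w.
$$

\begin{lemma}\label{lem:weight}
Let $\Delta$ be a residue of type $K$.
The entries of $E_K$ indexed by two chambers of $\Delta$ are all equal to one positive integer $\omega(\Delta)$, and $\Delta$ has $P_K/\omega(\Delta)$ chambers.
Moreover, $\omega(\Delta)=1$ if and only if $\Delta$ is a building.
\end{lemma}
\begin{proof}
For $i\in K$ we have $(T_i+I)E_K=E_K(T_i+I)=(q_i+1)E_K$.
So an entry of $E_K$ does not change when either index is replaced by an $i$-adjacent chamber.
As $\Delta$ is connected, the entries are constant on $\Delta$.
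The row sums equal $P_K$, which gives the number of chambers.
Finally, $\omega(\Delta)=1$ means that any two chambers are joined by galleries of reduced type for a unique $w\in W_K$, with one gallery for each reduced word of $w$. This characterizes buildings.
\end{proof}

We call $\omega(\Delta)$ the \emph{weight} of $\Delta$.
Residues of rank at most two have weight $1$.
Taking $K=S$, we see that there are only finitely many geometries with given orders.

\smallskip
Throughout, $J$ is an all-ones matrix.
We write $X\ll Y$ or $Y\gg X$ when $X\leq cY$ for an absolute constant $c>0$.

\section{Geometries of type $C_3$}\label{Sec:C3}

In this section, we obtain restrictions on the weight of a geometry $\Delta$ of type $C_3$.
Its elements are called points, lines and planes.
We say that $\Delta$ has \emph{orders} $(x,y)$ if each line has $x+1$ points and lies in $y+1$ planes.
Then planes are projective planes of order $x$, and residues of points are generalized quadrangles of order $(x,y)$.
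We abbreviate
\begin{equation}\label{eq:abbr}
	\Phi=x^2+x+1,\qquad R=xy+1,\qquad Q=x^2y+1,\qquad M=x^2+y.
\end{equation}
Put $\omega=\omega(\Delta)$.
The integer $\alpha=\omega-1$ is the \emph{Ott--Liebler number} of $\Delta$.
By Lemma \ref{lem:weight}, the number $n$ of points and the number $N$ of planes are
\begin{equation}\label{eq:nN}
	n=\Phi Q/\omega,\qquad\qquad N=(y+1)RQ/\omega.
\end{equation}

Two distinct planes share at most one line, since two lines of a plane meet in a point and the residue of that point is a quadrangle.
We call two planes \emph{adjacent} if they share a line, and we let $A$ be the adjacency matrix.
Let $C$ be the matrix whose $(\pi,\pi')$-entry is the number of points on both $\pi$ and $\pi'$.
The next lemma goes back to Ott \cite{Ott} and Liebler; see \cite{LP}.
We give the proof because we need a matrix that occurs in it.

\begin{lemma}\label{lem:mult}
The matrix $A$ has eigenvalues $y\Phi$, $xy+y-1$, $y-x-1$, $-\Phi$ with respective multiplicities $1,f_1,f_2,f_3$ {\rm(}possibly zero{\rm)}, where
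\begin{equation}\label{eq:f}
	f_1=\frac{\Phi R(x^2y-\alpha)}{x(x+y)\omega},\qquad
	f_2=\frac{\Phi Q(x^2y^2+\alpha)}{xM\omega},\qquad
	f_3=\frac{RQ(y^3-\alpha)}{(x+y)M\omega}.
\end{equation}
In particular, $\alpha\leq\min\{x^2y,y^3\}$, and $x\gcd(x,y)$ divides $\alpha$.
\end{lemma}
\begin{proof}
The four double cosets of $W(A_2)$ in $W(C_3)$ give matrices $I,A,A^{(2)},A^{(3)}$ indexed by the planes.
They multiply like the distance matrices of a dual polar graph, that is, according to the intersection array $\{y\Phi,\,xy(x+1),\,x^2y;\,1,\,x+1,\,\Phi\}$; cf.~\cite[Section 9.4]{BCN}.
This gives the four eigenvalues, and $y\Phi$ is simple by connectedness.
The entry $A^{(2)}(\pi,\pi')$ counts the common points in whose residue $\pi$ and $\pi'$ are opposite.
Hence
$$
	C=\Phi I+(x+1)A+A^{(2)},\qquad\qquad A^2=y\Phi I+(y-1)A+(x+1)A^{(2)}.
$$
So $C$ acts on the four eigenspaces of $A$ as $\Phi(y+1)R$, $\ x(x+y)(y+1)$, $\ 0$, $\ 0$.
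Define
\begin{equation}\label{eq:Z}
	\theta=y-x-1,\qquad D=(x+y)(A-\theta I),\qquad Z=C-\frac{\omega}{y+1}J-D.
\end{equation}
Using \eqref{eq:nN}, we find that $Z$ acts on these eigenspaces as $0,0,0,(x+y)M$.
Every diagonal entry of $Z$ equals
\begin{equation}\label{eq:z}
	z=(y^3-\alpha)/(y+1).
\end{equation}
The equations $\tr C=N\Phi$ and $\tr Z=Nz$ give $f_1$ and $f_3$, and $f_2=N-1-f_1-f_3$.
The bounds on $\alpha$ express $f_1,f_3\geq 0$.
Finally, $x\gcd(x,y)$ divides $x(x+y)$ and $x^2y$ and is coprime to $\Phi R$.
It therefore divides $\alpha$, as $f_1$ is an integer.
\end{proof}

For a dual polar graph, the Krein condition for the smallest eigenvalue excludes $y<x<y^2$.
In a general geometry of type $C_3$ the entries of $Z$ are not determined by the parameters, but the same condition still gives a bound.

\begin{proposition}\label{prop:Krein}
Assume that $y<x<y^2$. Then
\begin{equation}\label{eq:Krein}
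	\alpha\geq\frac{y(y-1)(x-y)(y^2-x)}{2(x^2+xy-y^2+x+y+1)}.
\end{equation}
Consequently, $\omega>x$ and $\omega\geq y^4(x-y)/(24x^2)$.
\end{proposition}
\begin{proof}
For a line $\ell$, let $e_\ell$ be the characteristic vector of the set of planes on $\ell$.
Then $A+\Phi I=\sum_\ell e_\ell e_\ell^{\top}$.
Since $Z(A+\Phi I)=0$, we have $Ze_\ell=0$ for every $\ell$.
For points $a,b$, possibly equal, let $e_{ab}$ be the characteristic vector of the set of planes on both.
If $a\neq b$, then $e_{ab}$ is the sum of the $e_\ell$ over the lines on $a$ and $b$.
Also, $(x+1)e_{aa}$ is the sum of the $e_\ell$ over the lines on $a$.
Thus $Ze_{ab}=0$ in all cases.

\smallskip
\noindent
Now $C=\sum_a e_{aa}e_{aa}^\top$, and the entrywise square of $C$ is $\sum_{a,b}e_{ab}e_{ab}^\top$.
So $Z$ annihilates $C$, its entrywise square, and $J$.
By \eqref{eq:Z}, it annihilates the entrywise square of $Z+D$.
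Taking the trace, we obtain
$$
	\sum_{\pi,\pi'}Z_{\pi\pi'}\big(Z_{\pi\pi'}+D_{\pi\pi'}\big)^2=0.
$$
As $Z$ is positive semidefinite, the Schur product theorem gives $\sum Z_{\pi\pi'}^3\geq 0$.
Therefore
\begin{equation}\label{eq:cubic}
	2\sum_{\pi,\pi'}Z_{\pi\pi'}^2D_{\pi\pi'}+\sum_{\pi,\pi'}Z_{\pi\pi'}D_{\pi\pi'}^2\leq 0.
\end{equation}
Fix $\pi$.
Since $AZ=-\Phi Z$, the sum of $Z_{\pi\pi'}$ over the $y\Phi$ neighbors $\pi'$ of $\pi$ equals $-\Phi z$.
By the Cauchy--Schwarz inequality, the sum of their squares is at least $\Phi z^2/y$.
Hence \eqref{eq:cubic} yields
$$
	2z^2(\Phi/y-\theta)\leq (x+y)(\Phi-\theta^2)z.
$$
Here $\theta<0$ and $\Phi-\theta^2=2xy-y^2-x+2y>0$.
So, whether or not $z=0$,
$$
	z\leq\frac{y(x+y)(2xy-y^2-x+2y)}{2(x^2+xy-y^2+x+y+1)}.
$$
Substituting this into $\alpha=y^3-(y+1)z$ and factoring gives \eqref{eq:Krein}.

\smallskip
\noindent
In particular $\alpha>0$, so $\omega>x$ by Lemma \ref{lem:mult}.
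The denominator in \eqref{eq:Krein} is at most $6x^2$, which gives the last assertion when $x\leq y^2/2$.
When $x>y^2/2$, it follows from $\omega>x>y^4/(4x)$.
\end{proof}

Next we compare two geometries with the same orders.

\begin{lemma}\label{lem:gap}
Let $\omega_1\neq\omega_2$ be the weights of two geometries of type $C_3$ with orders $(x,y)$, where $x>y$. Then
$$
	\left|\frac1{\omega_1}-\frac1{\omega_2}\right|\geq\frac{1}{3y(x+1-y)^2}.
$$
\end{lemma}
\begin{proof}
Put $\delta=x+1-y$, so that $\Phi-R=x\delta$.
Let $n_i,N_i$ be given by \eqref{eq:nN}, and consider the integers
$$
	Y_i=(y+1)n_i-N_i=(y+1)x\delta Q/\omega_i \qquad (i=1,2).
$$
We have $x^2\equiv -y\pmod M$.
So the integrality of $f_2$ and $f_3$ gives $n_i(y^3+1)\equiv\Phi Q$ and $N_i(y^2-y+1)\equiv RQ$ modulo $M$.
Hence
\begin{equation}\label{eq:Y}
	(y^2-y+1)Y_i\equiv x\delta Q\pmod M.
\end{equation}
Let $e=\gcd(y^2-y+1,M)$, which is coprime to $x$.
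Since $Q\equiv 1-y^2\pmod M$, we have $\gcd(e,Q)\leq 3$.
By \eqref{eq:Y}, $e$ divides $\delta Q$, so $e\leq 3\delta$.
Again by \eqref{eq:Y}, $M/e$ divides $Y_1-Y_2$.

\smallskip
\noindent
Let $r$ be a prime divisor of $x$.
It does not divide $\Phi Q$, and hence does not divide $\omega_i$.
By the integrality of $f_2$, the $r$-part of $xM$ divides $x^2y^2+\omega_i-1$ for $i=1,2$, and so it divides $\omega_1-\omega_2$.
Thus the $r$-part of $x^2M$ divides $Y_1-Y_2$.
Altogether, $x^2M/e$ divides the nonzero integer $Y_1-Y_2$.
It follows that
$$
	\left|\frac1{\omega_1}-\frac1{\omega_2}\right|\geq\frac{xM}{3(y+1)Q\delta^2}.
$$
Now use $x\geq y+1$ and $yM\geq Q$.
\end{proof}

We end the section with the orders that arise from buildings.

\begin{lemma}\label{lem:special}
The following {\rm(i)}--{\rm(iv)} hold.
\begin{enumerate}[\normalfont(i)]
	\item If $x=y$ or $x=y^2$, then $\alpha\in\{0,y^3\}$.
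	\item If $y=x^2$, then $\alpha=0$.
	\item The pair $(x,y)$ is not of the form $(q^3,q^2)$ with $q\geq 2$.
	\item If $\alpha=y^3$, then any two planes share a point. If in addition $x=y$, then any two planes share a line.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $x=y^2$ is immediate from Lemma \ref{lem:mult}.
Suppose that $(x,y)$ is $(q,q)$, $(q,q^2)$ or $(q^3,q^2)$ for an integer $q\geq2$.
Then $\Phi$ is coprime to $(y+1)R$.
This is clear in the first two cases.
In the third, a common prime divisor would divide $\gcd(q^9-1,q^{20}-1)=q-1$, and hence both $3$ and $4$.
So $\omega$ divides $Q$ by \eqref{eq:nN}.
With $k=x\gcd(x,y)$ we have $\omega\equiv Q\equiv 1\pmod k$ and $Q\leq k^2+1$.
Therefore $\omega\in\{1,Q\}$, which completes the proof of (i).

\smallskip
\noindent
If $\omega=Q$, then $n=\Phi$, so each plane contains all points.
The lines on two distinct points $a,b$ then form an ovoid in the residue of $a$.
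Thus (ii) follows from Lemma \ref{lem:GQ}.
In (iii), Proposition \ref{prop:Krein} excludes $\omega=1$, and the bound $\alpha\leq y^3$ excludes $\omega=Q$.

\smallskip
\noindent
If $\alpha=y^3$, then $f_3=0$ and $Z=0$, so the off-diagonal entries of $C$ are positive by \eqref{eq:Z}.
If also $x=y$, then $f_1=0$.
The only eigenvalues of $A$ are then $y\Phi$ and $-1$, whence $A=J-I$.
\end{proof}

\section{The eigenvalues of a geometry of type $F_4$}\label{Sec:F4}

In this section, $\Gamma$ is a geometry of type $F_4$ with orders $(s,t)$.
Its elements of types $1,2,3,4$ are called points, lines, planes and hyperlines, so $q_1=q_2=s$ and $q_3=q_4=t$.
Reversing the types gives the \emph{dual} geometry, which has orders $(t,s)$.
A prime will always denote the corresponding object for the dual.

\smallskip
The residue of a hyperline $h$ has type $C_3$ and orders $(s,t)$.
The residue of a point $p$ has type $C_3$ and orders $(t,s)$; its points, lines and planes are the hyperlines, planes and lines on $p$, respectively.
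We denote the weights of these residues by $\omega(h)$ and $\omega(p)$.
From now on we use \eqref{eq:abbr} with $(x,y)=(t,s)$, so that $R=R'=st+1$ and
\begin{align*}
	\Phi&=t^2+t+1, & Q&=st^2+1, & M&=t^2+s,\\
	\Phi'&=s^2+s+1, & Q'&=s^2t+1, & M'&=s^2+t.
\end{align*}
By \eqref{eq:nN}, the point $p$ lies on $\Phi Q/\omega(p)$ hyperlines and on $(s+1)RQ/\omega(p)$ lines.
Dually, $h$ has $\Phi'Q'/\omega(h)$ points and $(t+1)RQ'/\omega(h)$ planes.
Let $v$ be the number of points and $v'$ the number of hyperlines.
For all $p$ and $h$ we then have
\begin{equation}\label{eq:vv}
	v\geq \Phi'Q'/\omega(h),\qquad\qquad v'\geq\Phi Q/\omega(p).
\end{equation}

Put $K=\{2,3,4\}$.
The subgroup $W_K$ has five double cosets $D_0,\ldots,D_4$ in $W$.
In a building they correspond to pairs of points that are equal, collinear, symplectic, special and opposite.
The $(c,c')$-entry of $\sum_{w\in D_i}T_w$ depends only on the points $p\in c$ and $p'\in c'$.
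We define $A_i(p,p')$ to be this entry divided by $\omega(p')$.
Thus $A_i$ is the matrix by which $P_K^{-1}\sum_{w\in D_i}T_w$ acts on functions of points.
We have $A_0=I$.
The matrix $A_1$ has zero diagonal, and for $p\neq p'$ the entry $A_1(p,p')$ is $\omega(p)$ times the number of lines on $p$ and $p'$.

\begin{lemma}\label{lem:rows}
For each of the matrices
\begin{equation}\label{eq:five}
	\Phi Q\,I,\qquad (s+1)RQ\,I,\qquad A_1,\qquad A_2,\qquad A_3,
\end{equation}
the entries in row $p$ are integers divisible by $\omega(p)$.
\end{lemma}
\begin{proof}
For the two scalar matrices this follows from \eqref{eq:nN}.
Let $w$ be the shortest element of $D_i$, where $1\leq i\leq 3$.
Then $W_K\cap wW_Kw^{-1}=W_L$, where $L=\{3,4\}$ for $i=1,3$ and $L=\{2,3\}$ for $i=2$.
In the Hecke algebra we have
$$
	E_KT_wE_K=P_L\sum_{u\in D_i}T_u,\qquad\qquad E_LT_w=T_wE_L.
$$
By the first identity and Lemma \ref{lem:weight}, $A_i(p,p')=\omega(p)\nu/P_L$, where $\nu$ is the sum of the entries $T_w(c,c')$ with $p\in c$ and $p'\in c'$.
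Residues of type $L$ have weight $1$ and $P_L$ chambers.
By the second identity, $E_LT_w$ is constant on the block given by any two such residues, so the entries of $T_w$ in that block sum to a multiple of $P_L$.
Hence $P_L$ divides $\nu$.
\end{proof}

The products of the $A_i$ are computed in the Hecke algebra, so they are given by the same polynomials in $s$ and $t$ as in a building; cf.~\cite[Chapter 10]{BCN}.
We have
\begin{equation}\label{eq:products}
\begin{aligned}
	A_1A_1&=s(s+1)RQ\,I+(s-1+s^2\Phi)A_1+(s+1)R\,A_2+A_3,\\
	A_1A_2&=s^3t\Phi\, A_1+(s^2-1)R\,A_2+s\Phi\, A_3,\\
	A_1A_3&=s^4t^3A_1+s^2t^2(s+1)R\,A_2+\big((s-1)(1+s\Phi)+s^3t\Phi\big)A_3+(s+1)RQ\,A_4,\\
	A_1A_4&=s^4t^3A_3+(s^2-1)RQ\,A_4.
\end{aligned}
\end{equation}
To check these coefficients, fix a base point in a building.
Say that a line has kind $(i,j)$ if one of its points is in relation $i$ to the base point and the other $s$ are in relation $j$.
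The lines on a point in relation $1$ have kinds $(0,1)$, $(1,1)$, $(1,2)$, $(1,3)$, and those on a point in relation $3$ have kinds $(1,3)$, $(2,3)$, $(3,3)$, $(3,4)$.
In both cases the numbers of lines are $1$, $s\Phi$, $s^2t\Phi$, $s^3t^3$.
A point in relation $2$ is on $(s+1)R$ lines of kind $(1,2)$ and $st^2(s+1)R$ lines of kind $(2,3)$.
All lines on a point in relation $4$ have kind $(3,4)$.

\smallskip
The five-dimensional commutative algebra defined by \eqref{eq:products} has the characters $\chi_0,\ldots,\chi_4$ in the following table, as one verifies by substitution.
Here $X=(s-1)(s^3+1)$.
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & A_1 & A_2 & A_3 & A_4\\ \hline
\chi_0 & s(s+1)RQ & s^4t\Phi Q & s^5t^3(s+1)RQ & s^9t^6\\
\chi_1 & (s+1)R(st+s-1) & s^2\Phi(s^2t-1) & s^3t(s+1)R(st-t-1) & -s^6t^3\\
\chi_2 & (s^2-1)R & X-s^3M+(s-1)(s^2-1)R & -s^2t(s^2-1)R & s^5t^2\\
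\chi_3 & s(s-t)-Q & s(t-s)\Phi & st(s^2t^2-t^2+st+s) & -s^3t^3\\
\chi_4 & -RQ & st\Phi Q & -st^3RQ & s^3t^6
\end{array}
$$
}%
The values $\chi_j(A_1)$ decrease strictly with $j$, and $\chi_3(A_1)<0$ because $s\leq t^2$.
Let $V_j\subseteq\mathbb{Q}^v$ be the common eigenspace for $\chi_j$, and let $m_j=\dim V_j$.
Then $v=m_0+\cdots+m_4$, and $m_0=1$ by connectedness.
The other $m_j$ may be zero.
From $\tr A_1=0$ we obtain
\begin{equation}\label{eq:trace}
	m_4\leq s(s+1)+\frac{(s+1)(st+s-1)}{Q}\,m_1+\frac{s^2-1}{Q}\,m_2,
\end{equation}
with equality if $m_3=0$.

\smallskip
We now relate points to hyperlines.
Let $B$ be their incidence matrix, and let $\Omega$ and $\Omega'$ be the diagonal matrices with entries $\omega(p)$ and $\omega(h)$.
In a building, two points in relation $0$, $1$, $2$ lie on $\Phi Q$, $\Phi$, $1$ common hyperlines, respectively.
The corresponding expansion of $E_KE_{\{1,2,3\}}E_K$ in the Hecke algebra gives
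\begin{equation}\label{eq:G}
	\Omega B\Omega'B^\top=\Phi Q\,I+\Phi A_1+A_2.
\end{equation}
By the table, this matrix vanishes on $V_3$ and $V_4$, and acts on $V_0,V_1,V_2$ as
$$
	\lambda_0=\Phi\Phi'QQ',\qquad \lambda_1=st(s+t)\Phi\Phi',\qquad \lambda_2=stMM'.
$$
These numbers are symmetric in $s$ and $t$, and $\lambda_0>\lambda_1>\lambda_2>0$.
The matrix $\Omega'B^\top\Omega B$ has the same nonzero eigenvalues as \eqref{eq:G}, so we have the following.

\begin{lemma}\label{lem:flags}
We have $m_1'=m_1$ and $m_2'=m_2$.
Moreover, the sum $F=\sum\omega(p)\omega(h)$ over all incident pairs $(p,h)$, which is the trace of \eqref{eq:G}, satisfies
\begin{equation}\label{eq:F}
	F=\lambda_0+\lambda_1m_1+\lambda_2m_2.
\end{equation}
\end{lemma}

\section{Divisibility conditions on the weights}\label{Sec:Div}

In this section, we turn Lemma \ref{lem:rows} into relations between the weights $\omega(p)$ and the multiplicities $m_j$.
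The first lemma is an elementary divisor argument of the kind used for Smith normal forms of adjacency matrices.
For $0\leq j\leq 4$ define
$$
	d_j=\gcd\big(\Phi Q,\ (s+1)RQ,\ \chi_j(A_1),\ \chi_j(A_2),\ \chi_j(A_3)\big).
$$
Note that $d_j\leq\Phi Q$ and that $d_j$ is coprime to $st$.

\begin{lemma}\label{lem:div}
For $0\leq j\leq 4$, the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
	\item $\prod_p\omega(p)$ divides $\prod_{i}d_i^{\,m_i}$.
	\item $\prod_p\big(\omega(p)/\gcd(\omega(p),d_j)\big)$ divides $\prod_{i\neq j}d_i^{\,m_i}$.
	\item If an integer $a$ does not divide $d_j$, then at least $m_j$ points $p$ satisfy $\omega(p)\neq a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G=\bigoplus_p\mathbb{Z}/\omega(p)\mathbb{Z}$, and let $\varphi:\mathbb{Z}^v\to G$ be the reduction map.
By Lemma \ref{lem:rows}, $\varphi(Tu)=0$ for each matrix $T$ in \eqref{eq:five} and each $u\in\mathbb{Z}^v$.
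List the indices $0,\ldots,4$ as $i_1,\ldots,i_5$ with $i_1=j$, and put
$$
	L_0=0,\qquad L_k=\mathbb{Z}^v\cap(V_{i_1}+\cdots+V_{i_k})\qquad(1\leq k\leq 5).
$$
Then $L_k/L_{k-1}$ is free of rank $m_{i_k}$.
If $u\in L_k$ and $T$ is in \eqref{eq:five}, then $Tu-\chi_{i_k}(T)u\in L_{k-1}$.
Hence $\chi_{i_k}(T)\varphi(u)\in\varphi(L_{k-1})$.
So $\varphi(L_k)/\varphi(L_{k-1})$ is generated by $m_{i_k}$ elements and is annihilated by $d_{i_k}$.
Since $\varphi(L_5)=G$, this proves (i).

\smallskip
\noindent
The subgroup $\varphi(L_1)$ lies in the $d_j$-torsion subgroup of $G$.
Hence $G/\varphi(L_1)$ maps onto the direct sum of cyclic groups of orders $\omega(p)/\gcd(\omega(p),d_j)$, and (ii) follows.
This direct sum is generated by $v-m_j$ elements.
Each point of weight $a$ contributes a summand of order $a/\gcd(a,d_j)>1$, so there are at most $v-m_j$ such points.
This is (iii).
\end{proof}

We next show that $d_1,d_2,d_3$ are small.
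From now on we put $g=\gcd(s,t)$.

\begin{lemma}\label{lem:d}
The following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
	\item $d_1$ divides $3(s+1)(t+1-s)$.
	\item $d_2$ divides $2M/g$. If $t<s^2$, then also $d_2\leq 6s^4g/t$.
	\item $d_3$ divides $t-s$ and $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part, congruences are modulo the relevant $d_j$ unless stated otherwise. Recall that $s$ and $t$ are invertible modulo $d_j$.

\smallskip
\noindent
(i): By Lemma \ref{lem:GQ}, $\gcd(s+t,t^3-1)$ divides $t-1$.
Hence it divides $s+1$, and $\gcd(s+t,\Phi)$ divides $3$.
From $\chi_1(A_1)$ and $\chi_1(A_3)$ we get $(s+1)R(s+t)\equiv 0$.
Since $st+s-1+\Phi=(t+1)(s+t)$, we also have $(s+1)R\Phi\equiv0$.
Thus $3(s+1)R\equiv 0$.
Next, $s^2t-1+Q=st(s+t)$, so $\chi_1(A_2)$ and $\Phi Q$ give $\Phi(s+t)\equiv0$.
As $t^2(s+t)-Q=t^3-1$, we get $\Phi(t^3-1)\equiv 0$, and thus $(s+1)\Phi\equiv0$.
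Therefore $3t(s+1)(t+1-s)=3(s+1)(\Phi-R)\equiv 0$.

\smallskip
\noindent
(ii): From $\chi_2(A_1)$ and $\chi_2(A_2)$ we have
\begin{equation}\label{eq:d2}
	(s^2-1)st\equiv-(s^2-1),\qquad\qquad s^3M\equiv X=(s^2-1)(s^2-s+1).
\end{equation}
Multiply the second congruence by $s^2-1$ and use the first.
This gives $s(s^2-1)(s^3+1)\equiv(s-1)(s^2-1)(s^3+1)$, that is, $(s+1)X\equiv0$.
Also by \eqref{eq:d2},
$$
	s^2Q=s^3M-s^2(s^2-1)\equiv(1-s)(s^2-1),\qquad\qquad s^2\Phi(s^2-1)\equiv X.
$$
So $(1-s)X\equiv s^4\Phi Q\equiv0$.
Hence $2X\equiv0$ and $2M\equiv0$.
As $g$ divides $M$ and is coprime to $d_2$, the first assertion follows.

\smallskip
\noindent
For the second, put $a=d_2/\gcd(2,d_2)$, which divides $M$, $X$ and $(s^2-1)R$.
Write $a=a_1a_2$ with $a_1=\gcd(a,s^2-1)$.
Then $a_2$ divides $M$, $R$ and $s^2-s+1$.
Let $k=(s+t)/\gcd(s+t,s^2)$, and note that $k\geq t/g^2$.
By Lemma \ref{lem:GQ}, $k$ divides $s^2-1$, and hence it divides $R=s(s+t)-(s^2-1)$.
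So $e=\gcd(a_1,k)$ divides $M$, $R$ and $s^2-1$.
In particular $\gcd(a_2,e)\leq 3$, and $a_2e\leq3\gcd(M,R)$.
Now $g\gcd(M,R)$ divides $sM-tR=s^2-t>0$.
It follows that
$$
	at/g^2\leq ak=a_2e\operatorname{lcm}(a_1,k)\leq(3s^2/g)\cdot s^2,
$$
which gives $d_2\leq 6s^4g/t$.

\smallskip
\noindent
(iii): We have $Q\equiv s(s-t)$, so $\Phi(t-s)\equiv(s+1)R(t-s)\equiv0$.
It suffices to show that no prime $r$ divides all of $d_3$, $\Phi$ and $(s+1)R$.
Such a prime is odd and does not divide $s$.
It divides $s^2+s-1=\chi_3(A_1)+s\Phi$, so it does not divide $s+1$.
Hence $st\equiv-1\pmod r$, and $0\equiv s^2\Phi\equiv s^2-s+1\pmod r$.
Then $r$ divides $2s^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hyperline}
Assume that $s<t<s^2$.
For each hyperline $h$, the weight $\omega(h)$ exceeds $sg$ and does not divide $d_3'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mult}, $\omega(h)=1+s\beta$ with $g\mid\beta$.
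If $\beta=0$, then $(s,t)=(q^2,q^3)$ by Lemma \ref{lem:Tits}(i), and the residue of a point contradicts Lemma \ref{lem:special}(iii).
So $\beta\geq g$.

\smallskip
\noindent
Suppose that $\omega(h)$ divides $d_3'$.
By the dual of Lemma \ref{lem:d}(iii), it divides $t-s$ and $Q'$, and hence $s^3+1$.
As $t-s<s^2-s$, we have $\beta\leq s-2$.
Write $s^3+1=(1+s\beta)(1+s\gamma)$ with $\gamma\geq1$.
Then $\beta+\gamma=sk$ and $\beta\gamma+k=s$ for an integer $k\geq1$.
Since $\beta\gamma\geq\beta+\gamma-1$, this forces $k=1$ and $\{\beta,\gamma\}=\{1,s-1\}$.
Hence $\beta=1$, so $g=1$ and $s+1$ divides $t-s$.
Now $s+t$ divides $s^2-1$ by Lemma \ref{lem:GQ}, while $\gcd(s+t,s+1)=\gcd(2s,s+1)\leq2$.
Thus $s+t$ divides $2(s-1)$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{main thm1}}\label{Sec:thm1}

This section is devoted to Theorem \ref{main thm1}.
The main step is the following proposition.

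\begin{proposition}\label{prop:main}
There are only finitely many finite thick geometries of type $F_4$ whose orders satisfy $s<t<s^2$.
\end{proposition}
\begin{proof}
Suppose not.
Then there is a sequence of such geometries with $s\to\infty$.
Passing to a subsequence, we may assume that $\log_st$ tends to a limit $\xi\in[1,2]$.
All estimates below refer to sufficiently late members of the sequence, and are uniform in $p$ and $h$.
By Lemma \ref{lem:mult} and Proposition \ref{prop:Krein}, each point $p$ satisfies
\begin{equation}\label{eq:omega}
	\omega(p)=1+t\beta_p,\qquad g\mid\beta_p,\qquad \beta_p\geq 1,\qquad \frac{s^4(t-s)}{24t^2}\leq\omega(p)\leq s^3+1.
\end{equation}
We will twice use the identity
\begin{equation}\label{eq:betaM}
	\beta_pM-t\,\omega(p)=s\beta_p-t.
\end{equation}
Put $u=t/s$.
By \eqref{eq:trace}, its dual, and Lemma \ref{lem:flags},
\begin{equation}\label{eq:m4}
	m_4\ll s^2+(m_1+m_2)/u,\qquad\qquad m_4'\ll t^2+um_1+m_2.
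\end{equation}
We distinguish two cases: (i) $\xi=1$; (ii) $\xi>1$.

\medskip
\noindent
\textbf{Case (i):}
Here $t=s^{1+o(1)}$.
Put $\delta=t+1-s\geq2$.
Let $a$ be the smallest weight of a point, and let $b$ be the number of points of weight greater than $a$.
By \eqref{eq:omega},
\begin{equation}\label{eq:a}
	a\geq s^{2-o(1)}\delta.
\end{equation}

\smallskip
\noindent
We claim that $a$ divides none of $d_1,d_2,d_3$.
For $d_1$ and $d_3$ this is clear, as they are smaller than $a$ by Lemma \ref{lem:d} and \eqref{eq:a}.
Suppose that $a=1+t\beta$ divides $d_2$.
Then $a$ divides $2M$, and hence $2(s\beta-t)$ by \eqref{eq:betaM}.
Since $\beta\geq s^{1-o(1)}\delta$, we have $0<2(s\beta-t)<2a$.
So $a=2(s\beta-t)$, that is, $\beta(2s-t)=2t+1$.
It follows that $2s-t\geq1$ and $(2s-t)\delta\leq s^{o(1)}$.
But the positive integers $2s-t$ and $\delta$ have sum $s+1$, so their product is at least $s$.
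This proves the claim.
By Lemma \ref{lem:div}(iii), we obtain
\begin{equation}\label{eq:mb}
	m_1,\ m_2,\ m_3\leq b.
\end{equation}

\smallskip
\noindent
Suppose first that $b=0$.
Then equality holds in \eqref{eq:trace}, and $v=1+s(s+1)=\Phi'$.
By \eqref{eq:vv} and Lemma \ref{lem:mult}, every hyperline has weight $Q'$.
By Lemma \ref{lem:hyperline} and the dual of Lemma \ref{lem:div}(iii), we get $m_3'=0$.
As $m_1'=m_2'=0$, the dual of \eqref{eq:trace} gives $v'=\Phi$.
Now \eqref{eq:vv} yields $a\geq Q>s^3+1$, contrary to \eqref{eq:omega}.

\smallskip
\noindent
Hence $b>0$.
By Lemma \ref{lem:gap}, each point $p$ with $\omega(p)>a$ satisfies $1/a-1/\omega(p)\geq1/(3s\delta^2)$.
In particular $a<3s\delta^2$.
Together with \eqref{eq:a}, this gives $\delta\geq s^{1-o(1)}$.
Since also $\delta\leq t$, we conclude that
\begin{equation}\label{eq:gap}
	a\geq s^{3-o(1)},\qquad\qquad 1-\frac a{\omega(p)}\geq s^{-o(1)}\quad\text{whenever }\omega(p)>a.
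\end{equation}
Each hyperline $h$ has $\Phi'Q'/\omega(h)$ points, so
\begin{equation}\label{eq:Fsplit}
	F=a\Phi'Q'v'+\sum_p\big(\omega(p)-a\big)\sum_{h\ni p}\omega(h).
\end{equation}

\smallskip
\noindent
We use \eqref{eq:Fsplit} first to bound $v$ from above.
By \eqref{eq:F} and $m_1+m_2\leq v'$, we have $(a\Phi'Q'-\lambda_1)v'\leq\lambda_0$.
Here $a\Phi'Q'\geq s^{8-o(1)}$, while $\lambda_1=s^{7+o(1)}$ and $\lambda_0=s^{10+o(1)}$.
So $m_1+m_2\leq v'\leq s^{2+o(1)}$, and then $m_4\leq s^{2+o(1)}$ by \eqref{eq:m4}.
By Lemma \ref{lem:d} we have $d_1,d_2,d_3\leq s^{2+o(1)}$, and also $d_0,d_4\leq\Phi Q=s^{5+o(1)}$.
Taking logarithms in Lemma \ref{lem:div}(i), we find
$$
	(3-o(1))\,v\leq(2+o(1))\,v+(5+o(1))(1+m_4).
$$
Therefore $v\leq s^{2+o(1)}$.

\smallskip
\noindent
We now use \eqref{eq:Fsplit} to bound $v$ from below.
By \eqref{eq:vv}, we have $a\Phi'Q'v'\geq\lambda_0$ and
$$
	\sum_{h\ni p}\omega(h)\geq\frac{\Phi Q}{\omega(p)}\cdot\frac{\Phi'Q'}{v}=\frac{\lambda_0}{\omega(p)v}.
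$$
So \eqref{eq:gap} and \eqref{eq:Fsplit} give $F-\lambda_0\geq s^{-o(1)}b\lambda_0/v$.
On the other hand, $F-\lambda_0\leq2\lambda_1b$ by \eqref{eq:F} and \eqref{eq:mb}.
Dividing by $b$, we obtain $v\geq s^{3-o(1)}$, a contradiction.

\medskip
\noindent
\textbf{Case (ii):}
Here $u=s^{\xi-1+o(1)}$ grows like a positive power of $s$.
Let $\bar\omega$ and $\bar\omega'$ be the harmonic means of the weights of the points and of the hyperlines.
The number $f$ of incident pairs $(p,h)$ is
\begin{equation}\label{eq:flagcount}
	f=\Phi Qv/\bar\omega=\Phi'Q'v'/\bar\omega'.
\end{equation}
Passing to a further subsequence, we may assume that the limits
$$
	\mu_j=\lim m_j/v,\qquad e_j=\lim\log_sd_j,\qquad \gamma=\lim\log_sg,\qquad \eta=\lim\log_s\bar\omega
$$
exist.
By Lemma \ref{lem:d} and \eqref{eq:omega},
\begin{equation}\label{eq:exponents}
	e_1\leq1+\xi,\qquad e_2\leq\min\{2\xi-\gamma,\ 4-\xi+\gamma\},\qquad e_3\leq\xi,\qquad 4-\xi\leq \eta\leq3.
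\end{equation}
We proceed in four steps.

\smallskip
\noindent
\emph{Step 1: $\mu_0=\mu_4=0$.}
By Lemma \ref{lem:hyperline} and the dual of Lemma \ref{lem:div}(ii), we have $2^{v'}\leq(\Phi'Q')^{v'-m_3'}$.
With \eqref{eq:m4} this gives
$$
	v'\ll(1+m_1+m_2+m_4')\log s\ll(t^2+um_1+m_2)\log s.
$$
But $v'\geq\Phi Q/(s^3+1)\gg u^2t^2$ by \eqref{eq:vv}, so the term $t^2\log s$ is negligible.
Hence
\begin{equation}\label{eq:vprime}
	u^2t^2\ll v'\ll(um_1+m_2)\log s.
\end{equation}
In particular $v\geq m_1+m_2\gg ut^2/\log s$.
So $\mu_0=0$, and $\mu_4=0$ by \eqref{eq:m4}.
Now Lemma \ref{lem:div}(i) and the inequality between the harmonic and geometric means give
\begin{equation}\label{eq:eta}
	\eta\leq\mu_1e_1+\mu_2e_2+\mu_3e_3,\qquad\qquad\mu_1+\mu_2+\mu_3=1.
\end{equation}
By \eqref{eq:exponents} it follows that $4-\xi\leq \eta\leq2\xi$. Thus $\xi\geq4/3$.

\smallskip
\noindent
\emph{Step 2: $m_1\ll v'\bar\omega s/t^3$.}
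By \eqref{eq:G}, the matrix $\tilde B=\Omega^{1/2}B\Omega'^{1/2}$ has largest singular value $\sqrt{\lambda_0}$, with singular vectors $\Omega^{-1/2}\mathbf 1$ and $\Omega'^{-1/2}\mathbf 1$.
Its other singular values are at most $\sqrt{\lambda_1}$.
We have $F=(\Omega^{1/2}\mathbf 1)^\top\tilde B\,(\Omega'^{1/2}\mathbf 1)$.
The components of $\Omega^{1/2}\mathbf 1$ and $\Omega'^{1/2}\mathbf 1$ along the two singular vectors have lengths $\sqrt{v\bar\omega}$ and $\sqrt{v'\bar\omega'}$.
Since $\omega(p)\leq s^3+1$ and $\omega(h)\leq Q'$, we get
$$
	F\leq\sqrt{\lambda_0vv'\bar\omega\bar\omega'}+\sqrt{\lambda_1vv'(s^3+1)Q'}.
$$
By \eqref{eq:flagcount}, the first term equals $f\bar\omega\bar\omega'=\Phi'Q'v'\bar\omega$.
As $\lambda_1/\lambda_0\leq2/(s^2t)$, the square of the ratio of the second term to the first is $\ll s^3/(\bar\omega\bar\omega')$.
This is bounded, because $\bar\omega\gg s^4/t\geq s^2$ by \eqref{eq:omega} and $\bar\omega'>s$ by Lemma \ref{lem:hyperline}.
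Hence $s^3t^4m_1\leq\lambda_1m_1\leq F\ll s^4t\,v'\bar\omega$, as required.

\smallskip
\noindent
\emph{Step 3: $\mu_1=0$ and $\xi\leq3/2$.}
By \eqref{eq:vprime}, we may assume that either $v'\ll um_1\log s$ or $v'\ll m_2\log s$ along the whole sequence.
In the first case, Step 2 gives $\bar\omega\gg t^2/\log s$, so $\eta=2\xi$.
Since $e_1<2\xi$ and $e_2,e_3\leq2\xi$, it follows from \eqref{eq:eta} that $\mu_1=0$.
Also $2\xi=\eta\leq3$.

\smallskip
\noindent
In the second case, $v'\ll v\log s$.
Step 2 gives $m_1/v\leq s^{\eta+1-3\xi+o(1)}\leq s^{1-\xi+o(1)}$, so $\mu_1=0$.
By \eqref{eq:flagcount} and Lemma \ref{lem:hyperline},
$$
	\bar\omega=\frac{\Phi Q}{\Phi'Q'}\cdot\frac v{v'}\cdot\bar\omega'\gg\frac{u^3sg}{\log s}.
$$
Thus $\eta\geq3\xi-2+\gamma>\xi\geq e_3$, and \eqref{eq:eta} forces $\eta\leq e_2\leq4-\xi+\gamma$.
Comparing the two bounds on $\eta$, we again find $\xi\leq3/2$.

\smallskip
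\noindent
\emph{Step 4: the contradiction.}
We now have $\mu_2+\mu_3=1$, $\ \eta\geq4-\xi\geq5/2$ and $e_3\leq3/2$.
So $e_2\geq5/2$ by \eqref{eq:eta}, and hence
\begin{equation}\label{eq:gamma}
	\gamma\leq2\xi-e_2\leq1/2.
\end{equation}
Moreover $e_2-e_3\geq 1$, so
$$
	4-\xi\leq \eta\leq e_2-\mu_3(e_2-e_3)\leq4-\xi+\gamma-\mu_3.
$$
Thus $\mu_3\leq\gamma$.
For each point $p$, \eqref{eq:omega} gives $\beta_p\geq s^{4-2\xi-o(1)}\geq s^{1-o(1)}$, so $s\beta_p-t>0$.
By Lemma \ref{lem:d}(ii) and \eqref{eq:betaM}, the number $\gcd(\omega(p),d_2)$ divides $2(s\beta_p-t)$.
It is coprime to $g$, and $g$ divides $s\beta_p-t$.
Therefore
$$
	\frac{\omega(p)}{\gcd(\omega(p),d_2)}\geq\frac{t\beta_p}{2s\beta_p/g}=\frac{gu}2.
$$
Applying Lemma \ref{lem:div}(ii) with $j=2$, we obtain
$$
	\gamma+\xi-1\leq\mu_3e_3\leq3\gamma/2.
$$
Hence $\gamma\geq2(\xi-1)\geq2/3$, contrary to \eqref{eq:gamma}.
This finishes Case (ii), and with it the proof of the proposition.
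\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm1}]
Choose $s_0$ larger than the orders of all the geometries in Proposition \ref{prop:main}.
Replacing $\Gamma$ by its dual if necessary, we may assume that $s\leq t$.
By Lemma \ref{lem:GQ} and the choice of $s_0$, we have $t=s$ or $t=s^2$.
By Lemma \ref{lem:special}(i),(ii), every residue of type $C_3$ has Ott--Liebler number $0$ or $s^3$.
It remains to show that $s$ is a prime power.
By Lemma \ref{lem:Tits}(i), this is a consequence of the following statement:
\begin{equation}\label{eq:oneofthem}
	\text{if a point $p$ lies on a hyperline $h$, then $\omega(p)=1$ or $\omega(h)=1$.}
\end{equation}
If $t=s^2$, then $\omega(h)=1$ by Lemma \ref{lem:special}(ii).
Let $t=s$, and suppose that $\omega(p)=\omega(h)=s^3+1$.
By Lemma \ref{lem:special}(iv), any two lines on $p$ lie in a common plane, so they share no other point.
The hyperline $h$ contains $(s+1)(s^2+1)$ lines on $p$.
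This is impossible, since $h$ has only $\Phi'Q'/\omega(h)=s^2+s+1$ points.
So \eqref{eq:oneofthem} holds, and the theorem follows with $q=s$.
\end{proof}

\section{Proof of Theorem \ref{main thm2}}\label{Sec:thm2}

In this section, we deduce Theorem \ref{main thm2} from Theorem \ref{main thm1} and two further lemmas.

\begin{lemma}\label{lem:allsingular}
There is no finite thick geometry of type $F_4$ in which every hyperline has weight $1$ and every point has weight $s^3+1$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma$ is such a geometry.
By Lemma \ref{lem:special}(iv), any two lines on a point lie in a common hyperline.
This hyperline is a polar space, so the two lines share no second point.
Hence $A_1$ is $s^3+1$ times a symmetric $(0,1)$-matrix, and the diagonal entries of $A_1^2$ equal $(s^3+1)\chi_0(A_1)$.
By \eqref{eq:G}, the diagonal of $A_2$ is zero.
So, by \eqref{eq:products}, the diagonal entries of $A_3$ equal $s^3\chi_0(A_1)=\chi_0(A_3)/(st^3)$.
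Let $\tau$ be the average diagonal entry of $A_4$.

\smallskip
\noindent
By the orthogonality relations, the projection onto $V_j$ is a positive multiple of $\sum_i\chi_j(A_i)A_i/\chi_0(A_i)$.
Its trace is nonnegative, and therefore
$$
	1+\frac{\chi_j(A_3)}{st^3}+\frac{\chi_j(A_4)}{s^9t^6}\,\tau\geq0.
$$
For $j=4$ and $j=1$ this reads
$$
	s^6(RQ-1)\leq\tau\leq s^3t^3+s^5t(s+1)R(st-t-1).
$$
Comparing the outer terms, we get $s^5R(s+t)(t+1)\leq s^3t^3+s^6$, which is false.
\end{proof}

The next lemma is proved by the eigenvalue argument of Brouwer and Cohen, which we repeat for convenience.

\begin{lemma}[cf. {\cite{BC}}]\label{lem:BC}
If all points and hyperlines of a finite thick geometry $\Gamma$ of type $F_4$ have weight $1$, then $\Gamma$ is a building.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Tits}(ii), $\Gamma$ is the quotient of a building $\tilde\Gamma$ by a group acting freely on chambers.
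The building has orders $(s,t)$, so it is finite.
Suppose that the group contains an element $\sigma\neq1$.
Residues of points have $P_K$ chambers both in $\tilde\Gamma$ and in $\Gamma$, so the quotient map is injective on them, and $\sigma$ fixes no point.
The quotient map is also injective on the points of each line, so $\sigma$ maps no point to a collinear point.
Hence $\tr\big(\sigma(I+A_1)\big)=0$, where $A_1$ now refers to $\tilde\Gamma$.
By the table in Section \ref{Sec:F4}, $1+\chi_0(A_1)\equiv1\pmod s$, while $s$ divides $1+\chi_j(A_1)$ for $j\geq1$.
The trace of $\sigma$ on $V_j$ is an algebraic integer, equal to $1$ for $j=0$.
It follows that $1/s$ is an algebraic integer, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm2}]
A point $p$ lies on $(s+1)RQ/\omega(p)$ lines, and a hyperline $h$ contains $(t+1)RQ'/\omega(h)$ planes.
So all points have the same weight $\omega$, and all hyperlines have the same weight $\omega'$.
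By Theorem \ref{main thm1} and duality, we may assume that $t\in\{s,s^2\}$.
We may also assume that $\omega'=1$.
Indeed, this holds by Lemma \ref{lem:special}(ii) if $t=s^2$, and by \eqref{eq:oneofthem} and duality if $t=s$.
By Lemma \ref{lem:special}(i) we have $\omega\in\{1,s^3+1\}$, and Lemma \ref{lem:allsingular} excludes the second value.
Now Lemma \ref{lem:BC} shows that $\Gamma$ is a building.
\end{proof}

\begin{remark}
The assumption of Theorem \ref{main thm2} holds if the automorphism group is transitive on points and on hyperlines.
For large orders, Theorem \ref{main thm2} therefore contains the two theorems of Pasini on type $F_4$ quoted in Section \ref{Sec:Intro}.
\end{remark}

We close by describing what is left of Conjecture \ref{conj:main} in type $F_4$.
We have shown that the orders $s<t<s^2$ can occur only finitely often.
For the remaining orders $t\in\{s,s^2\}$, the arguments of Sections \ref{Sec:thm1} and \ref{Sec:thm2} need no lower bound on $s$.
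They show that $s$ is a prime power, and that $\Gamma$ is a building unless some residue has Ott--Liebler number $s^3$.
So two tasks remain: to exclude such residues without a regularity assumption, and to show that the finite set in Proposition \ref{prop:main} is empty.
The second would follow from a strengthening of Proposition \ref{prop:Krein}, namely the following special case of Conjecture \ref{conj:main}.

\begin{conjecture}
There is no finite thick geometry of type $C_3$ whose orders $(x,y)$ satisfy $y<x<y^2$.
\end{conjecture}

\end{document}
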